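# Sharp conditions for the existence of minimizing measures on condensers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zorii proved that a condenser with countably many plates carries a measure of minimal energy under three hypotheses: the total charge is finite, the kernel is bounded between oppositely signed plates, and the plates and weights satisfy a capacity and growth condition. We replace these by weaker hypotheses which, for perfect kernels, are necessary and sufficient for solvability in every external field from the energy space. For kernels with the weak maximum principle, we show that the first two hypotheses can be deleted when a capacitary inequality holds. For Riesz kernels this inequality is also necessary, even with compact plates, unit weights and no external field. The same inequality characterizes the completeness of the cone of measures associated with a condenser, which settles a question of Zorii.

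## 1. Introduction

### Setting

Let $X$ be a locally compact Hausdorff space. Let $\kappa:X\times X\to[0,\infty]$ be a symmetric, lower semicontinuous (l.s.c.), positive definite kernel. For Radon measures we write $\kappa\mu$ for the potential, $\kappa(\mu,\nu)$ for the mutual energy, and $\mu(p)=\int p\,d\mu$.

Let $\mathcal E$ be the space of signed measures $\sigma$ with $\kappa(|\sigma|,|\sigma|)<\infty$, and put
$$\|\sigma\|=\kappa(\sigma,\sigma)^{1/2},\qquad N(\sigma)=\kappa(|\sigma|,|\sigma|)^{1/2}\ge\|\sigma\|.$$
Let $H$ be the Hilbert completion of $(\mathcal E,\|\cdot\|)$, and $\mathcal E^+(E)$ the cone of positive measures in $\mathcal E$ carried by a Borel set $E$.

Throughout, $\kappa$ is *consistent* in Fuglede's sense [8]: a norm-bounded, vaguely convergent net in $\mathcal E^+(X)$ converges weakly in $H$ to its vague limit. It is *perfect* if it is also strictly positive definite. It satisfies the *weak maximum principle* (WMP) if, for some $h\ge1$,
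$$\sup_X\kappa\mu\le h\sup_{\operatorname{supp}\mu}\kappa\mu\quad\text{for all compactly supported }\mu\ge0.$$
The Riesz kernels $|x-y|^{\alpha-n}$ on $\mathbb R^n$, $n\ge2$, $0<\alpha<n$, are perfect and satisfy the WMP with $h=2^{n-\alpha}$ [8, 11].

For a Borel function $p\ge0$ on $E$, define the weighted capacity (cf. [9])
$$C_p(E)=\sup\{\mu(p)^2:\ \mu\in\mathcal E^+(E),\ \|\mu\|\le1\}.$$
Then $C=C_1$ is the inner capacity. Call $E$ *$p$-tight* if $C_p(E\setminus K)<\infty$ for some compact $K$.

A *condenser* is a locally finite family of closed sets $A_i$, $i\in I=I^+\sqcup I^-\subset\{1,2,\dots\}$, such that the two sets $A^\pm=\bigcup_{i\in I^\pm}A_i$ are disjoint. Fix numbers $a_i>0$ and continuous functions $g_i:X\to(0,\infty)$. For a vector $\mu=(\mu^i)$ of positive measures supported by the $A_i$, put
$$R^\pm\mu=\sum_{i\in I^\pm}\mu^i,\qquad R\mu=R^+\mu-R^-\mu.$$
Vague convergence of vectors is coordinatewise. The admissible class is
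$$\mathcal A=\{\mu:\ R\mu\in\mathcal E,\ \mu^i(g_i)=a_i\text{ for all }i\},$$
and it is always assumed nonempty. Define $\mathcal A_\le$ in the same way, with $\mu^i(g_i)\le a_i$.

The problem is to minimize $\|R\mu\|$ over $\mathcal A$. More generally we minimize $\|R\mu-f\|$, where $f\in H$ represents an external field.

### Previous results

Zorii [1, Theorem 5.1] proved that the minimizers of $\|R\mu\|$ form a nonempty vaguely compact set under the following hypotheses. The first two are omitted if $I^-=\varnothing$.

- **(Z1)** $\sum_i a_i/\inf_{A_i}g_i<\infty$.
- **(Z2)** $\kappa$ is bounded on $A^+\times A^-$.
- **(Z3)** Each $A_i$ is compact or has finite capacity. On $A_i$, either $g_i$ is bounded, or $g_i^{r_i}\le\kappa\omega_i$ nearly everywhere for some $r_i>1$ and $\omega_i\in\mathcal E$.

She extended this to external fields [2], upper constraints [3] and nearly closed Borel plates [5]. The completeness theorem underlying this theory assumes (Z1) and (Z2); see [5, Theorem 1.2]. In the same framework, [4] studies which charges give a solvable problem when some plates have infinite capacity. Its description is complete when there is one such plate.

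Touching plates have been treated by imposing upper constraints [6] or by weakening the notion of energy [7]. Finally, [1, Remark 6.2] asks whether, for a perfect kernel, the cone of all finite-energy measures associated with a condenser is complete.

### New results

Let $L$ be the set of indices $i$ for which $A_i$ is not $g_i$-tight, and put
$$\mathcal A_*=\{\mu\in\mathcal A_\le:\ \mu^i(g_i)=a_i\text{ for all }i\notin L\}.$$
Consider the condition that, for some $B<\infty$,
$$\|R^+\mu\|\le B(1+\|R\mu\|)\quad\text{for all }\mu\in\mathcal A_\le.\tag{B}$$

**Theorem 1.**

1. If (B) holds and $L=\varnothing$, then for every $f\in H$ the minimizers of $\|R\mu-f\|$ on $\mathcal A$ form a nonempty vaguely compact set.
2. Conversely, if $\kappa$ is perfect and a minimizer exists for every $f\in H$, then (B) holds and $L=\varnothing$.
3. Assume (B), with $L$ arbitrary, and fix $f\in H$. The infimum over $\mathcal A$ equals the minimum over $\mathcal A_*$, which is attained. The minimizers $\lambda$ in $\mathcal A_*$ are exactly the vague cluster points of minimizing nets $(\mu_s)$ in $\mathcal A$, and $R\mu_s\to R\lambda$ in norm. If $\kappa$ is perfect and the plates are pairwise disjoint, the infimum over $\mathcal A$ is attained if and only if every decrease of a single $a_\ell$, $\ell\in L$, strictly increases it.

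Next we give explicit sufficient conditions for (B). Let $p\ge0$ be a Borel function on $A^+$ that is bounded on compact sets. Call the positive side *$p$-controlled* if, for some $J\subset I^+$,
$$\sum_{i\in J}a_i\sup_{A_i}\frac p{g_i}<\infty\qquad\text{and}\qquad\bigcup_{i\in I^+\setminus J}A_i\ \text{ is $p$-tight}.$$
Define the same notion for the negative side.

**Theorem 2.** Condition (B) holds in each of the following cases.

- (a) $\kappa(x,y)\le p(x)p(y)$ on $A^+\times A^-$, and both sides are $p$-controlled.
- (b) $\kappa$ satisfies the WMP, $\kappa(x,y)\le p(x)^2$ on $A^+\times A^-$, and the positive side is $p$-controlled.

These two theorems contain Zorii's. Condition (B) is trivial if $I^-=\varnothing$, and (Z1), (Z2) give (a) with constant $p$. Also (Z3) implies $L=\varnothing$. This is clear if $A_i$ is compact or $g_i$ is bounded. Otherwise $g_i\le1+g_i^{r_i}$ gives $C_{g_i}(A_i)^{1/2}\le C(A_i)^{1/2}+\|\omega_i\|$.

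They also give the following concrete improvements.

- In Zorii's theorem, finitely many terms may be omitted from (Z1). In particular, (Z1) is superfluous for finite condensers.
- Under the WMP, (Z1) is needed for the plates of one sign only.
- (Z3) may be replaced by the endpoint condition $g_i\le\kappa\omega_i$, with no assumption on $C(A_i)$.
- For a Riesz kernel, compact plates and $g_i\equiv1$, a minimizer exists whenever $\sum_{i\in I^+}a_i\operatorname{dist}(A_i,A^-)^{(\alpha-n)/2}<\infty$.

Our principal result determines when (Z1) and (Z2) can be deleted altogether. Let $F=(F^+,F^-)$ be a pair of disjoint closed sets, and put $\mathcal E(F)=\mathcal E^+(F^+)-\mathcal E^+(F^-)$. For compact $K\subset F^+$, define the relative capacity
$$C_F(K)=\sup\{\sigma^+(K)^2:\ \sigma\in\mathcal E(F),\ \|\sigma\|\le1\}\ \ge\ C(K).$$

**Theorem 3.** Let $\kappa$ be perfect and satisfy the WMP. The following are equivalent.

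- (i) For some $\Lambda<\infty$, $C_F(K)\le\Lambda\,C(K)$ for all compact $K\subset F^+$.
- (ii) For some $B<\infty$, $\|\sigma^+\|\le B\|\sigma\|$ for all $\sigma\in\mathcal E(F)$.
- (iii) $\mathcal E(F)$ is complete.

They imply:

- (iv) For every condenser with $A^\pm\subset F^\pm$, and all $a_i,g_i$ with $\mathcal A\ne\varnothing$ and $L=\varnothing$, the energy attains its minimum on $\mathcal A$.

Conversely, (iv) implies (i)–(iii) if $X$ is $\sigma$-compact and
$$\kappa\text{ is bounded on }(K\cap F^\pm)\times F^\mp\text{ for every compact }K.\tag{Loc}$$
For Riesz kernels, (i)–(iv) are also equivalent to:

- (v) Statement (iv) holds for condensers with compact plates and $g_i\equiv1$.

**Corollary 4.** Let $\kappa$ be the Riesz kernel of order $\alpha$.

1. If $\alpha<1$, then (i)–(v) hold whenever $F^\pm\subset\{\pm x_n>0\}$, even if $\operatorname{dist}(F^+,F^-)=0$.
2. If $\alpha\ge1$, they fail for $F^\pm=\{\pm x_n\ge1\}$.
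3. For every $\alpha$, they fail for $F^\pm=\{\pm\cos x_n\ge1/2\}$.

Thus the question in [1, Remark 6.2] has a negative answer, even for the Newtonian kernel and two half-spaces at positive distance. That remark also asserts completeness for Riesz kernels, using Deny's distributions. Corollary 4 shows that the assertion fails for the energy as defined in [1]. The distinction between the two notions of energy is discussed, for touching plates, in [7].

Our converse statements concern all fields (Theorem 1(2)) or all condensers in $F$ (Theorem 3). We do not claim that (B) is necessary for an individual problem to be solvable.

## 2. Preliminaries

Positive Radon measures are regarded as inner regular Borel measures. We use the following standard facts from [8].

- **(P1)** Potentials of positive measures are l.s.c. On positive measures, the energy and the integral of a nonnegative l.s.c. function are vaguely l.s.c. Vaguely bounded sets are vaguely relatively compact.
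- **(P2)** For $\mu,\nu\ge0$, $\|\mu+\nu\|^2\ge\|\mu\|^2+\|\nu\|^2$. If $\mu\in\mathcal E^+(E)$, then $\mu|_K\to\mu$ in norm as $K$ increases through the compact subsets of $E$. Also $C(E)=\sup_KC(K)$.
- **(P3)** If $\kappa$ is strictly positive definite and $K$ is compact, then $C(K)<\infty$. There is an equilibrium measure $\gamma\in\mathcal E^+(K)$ with $\gamma(X)=\|\gamma\|^2=C(K)$ and $\kappa\gamma\le1$ on $\operatorname{supp}\gamma$.

By (P3), norm-bounded sets of positive measures are vaguely bounded when $\kappa$ is perfect.

**Lemma 5.** If $E$ is $p$-tight, then $\inf_KC_p(E\setminus K)=0$, where $K$ ranges over compact sets.

*Proof.* Suppose that the infimum is $c\in(0,\infty)$. For each $K$ choose $\mu_K\in\mathcal E^+(E\setminus K)$ with $\|\mu_K\|\le1$ and $\mu_K(p)\ge0.9\sqrt c$. This net tends to zero vaguely, hence weakly. Fix $K_0$ with $C_p(E\setminus K_0)^{1/2}\le1.1\sqrt c$. For $K\supset K_0$,
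$$1.8\sqrt c\le(\mu_{K_0}+\mu_K)(p)\le1.1\sqrt c\,\|\mu_{K_0}+\mu_K\|.$$
The upper limit of the last norm is at most $\sqrt2$. Since $1.1\sqrt2<1.8$, this is a contradiction. ∎

**Lemma 6.** Let $\kappa$ be perfect, and let $\mathcal C\subset\mathcal E(F)$ be convex and closed in $H$. Then $\|\sigma^+\|$ is bounded on each bounded subset of $\mathcal C$.

*Proof.* Otherwise there is a bounded sequence $\sigma_k\in\mathcal C$ with $\|\sigma_k^+\|\ge4^k$. The sum $\sigma=\sum_{k\ge1}2^{-k}\sigma_k$, taken in $H$, belongs to $\mathcal C$. For the same reason,
$$\sigma=2^{-k}\sigma_k+(1-2^{-k})\tau_k\quad\text{with }\tau_k\in\mathcal C.$$
By strict positive definiteness this is an identity of measures. Restricting it to $F^+$ gives $\sigma^+\ge2^{-k}\sigma_k^+$. Hence $\|\sigma^+\|\ge2^k$ for every $k$, which is impossible. ∎

**Lemma 7.** Assume the WMP. Let $\rho\in\mathcal E^+(E)$ and $u=\kappa\rho$.

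- (a) For $t>0$, the potential of $\rho|_{\{u\le t\}}$ is at most $ht$ everywhere.
- (b) If $\kappa(x,\cdot)\le M$ on $E$, then $u(x)\le2\sqrt{hM}\,\|\rho\|$.

If $\kappa$ is also perfect, then $\phi=\log u$ is finite $\rho$-a.e., and the following hold.

- (c) With $E_k=\{e^k<u\le e^{k+1}\}$, we have $\sum_{k\in\mathbb Z}e^{2k}C(E_k)\le4h\|\rho\|^2$.
- (d) $\displaystyle\iint\kappa(x,y)(\phi(x)-\phi(y))^2\,d\rho(x)\,d\rho(y)\le4h\|\rho\|^2$.

Part (c) is the capacitary strong-type inequality of Maz'ya, Adams and Hansson (see [10]). We include its short proof.

*Proof.* (a) Apply the WMP to $\rho|_K$ for compact $K\subset\{u\le t\}$, and take the supremum over $K$.

(b) Since $\rho(\{u>t\})\le\|\rho\|^2/t$, part (a) gives $u(x)\le ht+M\|\rho\|^2/t$. Optimize in $t$.

Now let $\kappa$ be perfect. The function $u$ is $\rho$-integrable. The measure $\rho|_{\{u=0\}}$ has zero energy, so it vanishes. Hence $\phi$ is finite $\rho$-a.e.

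(c) For finitely many $k$ choose compact sets $K_k\subset E_k$, with equilibrium measures $\gamma_k$. Put $S=\sum e^{2k}C(K_k)$ and $\gamma=\sum e^k\gamma_k$. Since $\kappa\gamma_j\le h$,
$$\|\gamma\|^2\le2h\sum_{j\le k}e^{j+k}C(K_k)\le4hS.$$
Also $S\le\gamma(u)\le\|\rho\|\|\gamma\|$. Hence $S\le4h\|\rho\|^2$. Now take suprema.

(d) We have
$$(\phi(x)-\phi(y))_+^2=\int_0^\infty2s\,\mathbf 1_{\{u(y)\le e^{-s}u(x)\}}\,ds.$$
Therefore, by (a),
$$\int\kappa(x,y)(\phi(x)-\phi(y))_+^2\,d\rho(y)\le hu(x)\int_0^\infty2se^{-s}\,ds=2hu(x).$$
Integrate in $x$ and use symmetry. ∎

## 3. Proofs of Theorems 1 and 2

**Lemma 8.** For each $t<\infty$, the set $\mathcal K_t=\{\mu\in\mathcal A_*:N(R\mu)\le t\}$ is vaguely compact. On it, $R$ is continuous into $H$ with the weak topology.

*Proof.* For compact $K$ and $\mu\in\mathcal A_\le$,
$$\mu^i(K)\le a_i/\min_Kg_i.\tag{1}$$
By Tychonoff's theorem, every net in $\mathcal K_t$ has a vaguely convergent subnet $\mu_s\to\mu$. Local finiteness gives $R^\pm\mu_s\to R^\pm\mu$ vaguely. By (P1), $\mu\in\mathcal A_\le$ and $N(R\mu)\le t$. By consistency, $R\mu_s\to R\mu$ weakly.

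Let $i\notin L$ and $\varepsilon>0$. By Lemma 5, choose $K$ with $C_{g_i}(A_i\setminus K)\le\varepsilon^2$. Take a compactly supported continuous $\varphi$ with $\mathbf 1_K\le\varphi\le1$. Then
$$\mu^i(g_i)\ge\lim_s\mu_s^i(\varphi g_i)\ge a_i-\varepsilon t.$$
Thus $\mu\in\mathcal A_*$. ∎

**Lemma 9.** Every $\mu\in\mathcal A_*$ is the vague limit of a net $\mu_s\in\mathcal A$ with $\|R\mu_s-R\mu\|\to0$.

*Proof.* Fix a compact $K$ and $\varepsilon>0$. For $i\in L$ we have $C_{g_i}(A_i\setminus K)=\infty$. So there is $\nu^i\in\mathcal E^+(A_i\setminus K)$ with
$$\nu^i(g_i)=a_i-\mu^i(g_i),\qquad\|\nu^i\|\le2^{-i}\varepsilon.$$
Put $\nu^i=0$ for $i\notin L$. Then $N(R\nu)\le\varepsilon$, and $\mu+\nu\in\mathcal A$ agrees with $\mu$ on $K$. Index these vectors by $(K,\varepsilon)$. ∎

**Proof of Theorem 1, parts 1 and 3.** We have $|R\mu|=2R^+\mu-R\mu$. By (B), each sublevel set of $\|R\mu-f\|$ in $\mathcal A_*$ therefore lies in some $\mathcal K_t$. The functional is l.s.c. on $\mathcal K_t$ by Lemma 8. Hence its minimizers in $\mathcal A_*$ form a nonempty compact set. If $L=\varnothing$, then $\mathcal A_*=\mathcal A$, and part 1 follows.

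By Lemma 9, the infima over $\mathcal A$ and $\mathcal A_*$ agree, and each minimizer $\lambda\in\mathcal A_*$ is the vague limit of a minimizing net in $\mathcal A$. Conversely, a minimizing net eventually lies in some $\mathcal K_t$, so its cluster points are minimizers in $\mathcal A_*$. Convexity gives
$$\|R\mu-R\lambda\|^2\le\|R\mu-f\|^2-\|R\lambda-f\|^2\qquad(\mu\in\mathcal A_*),$$
which proves norm convergence.

If $\kappa$ is perfect and the plates are disjoint, this inequality also shows that $\lambda$ is unique. The problem on $\mathcal A$ is then unsolvable exactly when $\lambda^\ell(g_\ell)<a_\ell$ for some $\ell\in L$. Decreasing $a_\ell$ to $a_\ell'>0$ shrinks $\mathcal A_*$ and preserves (B). By uniqueness, it leaves the minimum unchanged exactly when $\lambda^\ell(g_\ell)\le a_\ell'$. This proves the last assertion. ∎

**Proof of Theorem 1, part 2.** Taking $f$ in the closure of $R\mathcal A$ shows that $R\mathcal A$ is closed in $H$. By Lemma 9, $R\mathcal A=R\mathcal A_*$.

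By Lemma 8 and (P1), $N(R\mu)$ attains its minimum on $\mathcal A_*$. Since $R\mathcal A=R\mathcal A_*$, it does so at some $\mu\in\mathcal A$. If $\ell\in L$, replacing $\mu^\ell\ne0$ by zero gives an element of $\mathcal A_*$ with a strictly smaller value, by (P2). Hence $L=\varnothing$.

Fix $\eta\in\mathcal A$. Given $\mu\in\mathcal A_\le$, put
$$\nu=\frac{\mu}{1+\|R\mu\|},\qquad\tilde\nu^i=\nu^i+\Bigl(1-\frac{\nu^i(g_i)}{a_i}\Bigr)\eta^i.$$
Then $\tilde\nu\in\mathcal A$ and $\|R\tilde\nu\|\le1+N(R\eta)$. Lemma 6, applied to $R\mathcal A$, bounds $\|R^+\tilde\nu\|$ independently of $\mu$. Since $\|R^+\nu\|\le\|R^+\tilde\nu\|$, (B) follows. ∎

**Remark.** The proof of part 1 allows us to add to $\|R\mu-f\|^2$ any vaguely l.s.c. functional $\Psi\not\equiv+\infty$ on $\mathcal A$ that is bounded below. This covers nonnegative l.s.c. external fields and upper constraints. It also covers kernels with negative values, which [1] allows when $X$ is compact: use the consistent kernel $\kappa+c\ge0$ and $\Psi(\mu)=-c\,(R\mu(X))^2$.

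**Proof of Theorem 2.** If a side is $p$-controlled, then for each $\varepsilon>0$ there is $c_\varepsilon$ such that, for the corresponding sign,
$$R^\pm\mu(p)\le c_\varepsilon+\varepsilon\|R^\pm\mu\|\qquad(\mu\in\mathcal A_\le).\tag{2}$$
Indeed, the plates indexed by $J$ contribute at most $\sum_Ja_i\sup_{A_i}(p/g_i)$. By Lemma 5, the others contribute at most $\varepsilon\|R^\pm\mu\|$ outside a suitable compact set. Their contribution inside that set is bounded, by (1) and local finiteness.

Write $\sigma=R\mu$, $s=\|\sigma^+\|$ and $t=\|\sigma^-\|$. In case (a), (2) with $\varepsilon=1/2$ gives
$$2\kappa(\sigma^+,\sigma^-)\le2(c+s/2)(c+t/2)\le4c^2+(s^2+t^2)/2.$$
Hence $\|\sigma\|^2\ge s^2/2-4c^2$, which gives (B).

In case (b), Lemma 7(b) gives $\kappa(\sigma^+,\sigma^-)\le2\sqrt h\,\sigma^+(p)\,t$. Thus $\|\sigma\|^2\ge s^2-4h\,\sigma^+(p)^2$, and so $s\le\|\sigma\|+2\sqrt h\,\sigma^+(p)$. Now apply (2) with $\varepsilon=1/(4\sqrt h)$. ∎

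## 4. The capacitary criterion

In this section and the next, $\kappa$ is perfect and satisfies the WMP.

**(ii)⇒(i).** Use $\sigma^+(K)\le C(K)^{1/2}\|\sigma^+\|$.

**(ii)⇒(iv).** This follows from Theorem 1, since (ii) implies (B).

**(iii)⇒(ii).** Apply Lemma 6 to the cone $\mathcal E(F)$.

**(ii)⇒(iii).** If $(\sigma_k)$ is Cauchy, then $\sigma_k^\pm$ are bounded in norm. Along a subnet they converge vaguely, hence weakly, to measures $\mu^\pm\in\mathcal E^+(F^\pm)$. The limit of $\sigma_k$ in $H$ is therefore $\mu^+-\mu^-\in\mathcal E(F)$.

**(i)⇒(ii).** We localize $\sigma$ according to the size of the potential of $|\sigma|$. The computation adapts the IMS localization formula of mathematical physics; see [12] for a nonlocal version.

We may assume $\Lambda\ge1$. By (P2), it suffices to treat a compactly supported $\sigma\ne0$. Put $\rho=|\sigma|$, and let $u,\phi,E_k$ be as in Lemma 7. For $T\ge4$ define
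$$\chi(s)=\sqrt{2/T}\,\cos(\pi s/T)\ \text{ if }|s|\le T/2,\qquad\chi(s)=0\ \text{ otherwise}.$$
Then $\int\chi^2=1$, $\int(\chi')^2=\pi^2/T^2$, and $\chi\ge T^{-1/2}$ on $[-1,1]$. For $t\in\mathbb R$ put
$$\sigma_t=\chi(\phi-t)\,\sigma\in\mathcal E(F).$$

For real $r,s$ we have $\int\chi(r-t)\chi(s-t)\,dt=1-d(r,s)$, where
$$0\le d(r,s)=\frac12\int\bigl(\chi(r-t)-\chi(s-t)\bigr)^2dt\le\frac{\pi^2(r-s)^2}{2T^2}.$$
Since $\kappa$ is $\rho\otimes\rho$-integrable, Fubini's theorem and Lemma 7(d) give
$$\begin{aligned}\int_{\mathbb R}\|\sigma_t\|^2dt&=\|\sigma\|^2-\iint\kappa(x,y)\,d(\phi(x),\phi(y))\,d\sigma(x)\,d\sigma(y)\\&\le\|\sigma\|^2+\frac{2\pi^2h}{T^2}\|\rho\|^2.\end{aligned}\tag{3}$$

If $t\in[k,k+1]$, then $|\phi-t|\le1$ on $E_k$. By (i) and inner regularity,
$$\sigma^+(E_k)^2\le T\,\sigma_t^+(E_k)^2\le\Lambda T\,C(E_k)\|\sigma_t\|^2.$$
Average this over $t\in[k,k+1]$. The Cauchy–Schwarz inequality and Lemma 7(c) then yield
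$$\kappa(\sigma^+,\rho)\le\sum_ke^{k+1}\sigma^+(E_k)\le2e\sqrt{h\Lambda T}\,\|\rho\|\Bigl(\int_{\mathbb R}\|\sigma_t\|^2dt\Bigr)^{1/2}.\tag{4}$$

Since $\rho=2\sigma^+-\sigma$, we have $\|\rho\|^2\le2\kappa(\sigma^+,\rho)+\|\sigma\|\|\rho\|$. Inserting (3) and (4) gives
$$\|\rho\|\le\bigl(1+4e\sqrt{h\Lambda T}\bigr)\|\sigma\|+4\sqrt2\,e\pi h\sqrt{\Lambda/T}\,\|\rho\|.$$
Take $T=10^4h^2\Lambda$. The last coefficient is then less than $1/2$, and hence
$$\|\sigma^+\|\le\|\rho\|\le2\bigl(1+400e\,h^{3/2}\Lambda\bigr)\|\sigma\|.\qquad∎$$

## 5. Necessity of the criterion for existence

We first show that a failure of (ii) can be moved to infinity.

**Lemma 10.** Assume (Loc), and suppose that (ii) fails. For every compact $K$ and $\varepsilon>0$ there are positive measures $\mu,\nu$, with compact supports in $F^+\setminus K$ and $F^-\setminus K$ respectively, such that $\|\mu\|=\|\nu\|=1$ and $\|\mu-\nu\|<\varepsilon$.

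*Proof.* Choose $\sigma_k\in\mathcal E(F)$ with $\|\sigma_k^+\|=1$ and $\|\sigma_k\|\to0$. Then $\|\sigma_k^-\|\to1$.

By consistency, any vague cluster point $(\mu,\nu)$ of $(\sigma_k^+,\sigma_k^-)$ satisfies $\|\mu-\nu\|=0$. Thus $\mu=\nu$, and both vanish because $F^+\cap F^-=\varnothing$. Hence $\sigma_k^\pm\to0$ vaguely, and so $\sigma_k^\pm(K)\to0$.

Let $M$ be the bound in (Loc), and put $\xi_k=\sigma_k^+|_K$. By Lemma 7(b),
$$\|\xi_k\|^2\le\kappa(\xi_k,\sigma_k)+\kappa(\xi_k,\sigma_k^-)\le\|\sigma_k\|+2\sqrt{hM}\,\sigma_k^+(K)\|\sigma_k^-\|\to0.$$
Likewise $\sigma_k^-|_K\to0$ in norm. Remove these parts, restrict to compact sets using (P2), and normalize. ∎

### Proof that (iv)⇒(ii) when $X$ is $\sigma$-compact and (Loc) holds

Suppose that (ii) fails. Lemma 10 gives positive measures $\mu_k,\nu_k$ of norm one with $\|\mu_k-\nu_k\|\le4^{-k}$. We can arrange that their compact supports $S_k^\pm\subset F^\pm$ are pairwise disjoint and form a locally finite family. Consider the two closed plates $A_1=\bigcup S_k^+$ and $A_2=\bigcup S_k^-$.

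Since $\kappa\mu_k$ is l.s.c., there is a continuous $\psi_k$ on $S_k^+$ with $0\le\psi_k\le\kappa\mu_k$ and $\mu_k(\psi_k)\ge1/2$. The positive function $q_k=\psi_k+C(S_k^+)^{-1/2}$ satisfies $\xi(q_k)\le2\|\xi\|$ for $\xi\in\mathcal E^+(S_k^+)$. Define
$$g_1=2^{-k}q_k/\mu_k(q_k)\quad\text{on }S_k^+.$$
Extend $g_1$ to a positive continuous function on $X$ by applying Tietze's theorem to $\log g_1$. Then $\mu_k(g_1)=2^{-k}$, and $\xi(g_1)\le4\|\xi\|$ for all $\xi\in\mathcal E^+(A_1)$. Define $g_2$ from the $\nu_k$ in the same way. Thus $L=\varnothing$.

With $a_1=a_2=1$, the vectors $(2^k\mu_k,2^k\nu_k)$ are admissible and their energies tend to zero. By strict positive definiteness, the infimum is not attained. So (iv) fails. ∎

### Proof that (v)⇒(ii) for Riesz kernels

Condition (Loc) is automatic here, and (iv)⇒(v) is trivial. Suppose that (ii) fails. We construct a condenser that violates (v), using three observations.

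**(O1)** Let $S$ be compact and $\delta>0$. For every sufficiently large ball centred at the origin,
$$\kappa(\xi,\zeta)\le\delta\|\xi\|\|\zeta\|$$
whenever $\xi\in\mathcal E^+(S)$ and $\zeta\in\mathcal E^+(X)$ is carried by the exterior of the ball. Indeed, at distance $r$, Lemma 7(b) gives this inequality with the constant $2(hr^{\alpha-n}C(S))^{1/2}$.

**(O2)** If $G$ is compact and $0<c\le C(G)$, there is a compact $Q\subset G$ with $c\le C(Q)\le4c$. To see this, cover $G$ by finitely many closed cubes of capacity at most $c$. Add their intersections with $G$ one at a time, and use the subadditivity of $C^{1/2}$.

**(O3)** For $\sigma\in\mathcal E(F)$ put
$$[\sigma]=\sup_K\frac{|\sigma|(K)}{C(K)^{1/2}}\le N(\sigma),$$
where $K$ ranges over compact sets of positive capacity contained in $F^+$ or in $F^-$. Outside any ball there are compactly supported $\sigma\in\mathcal E(F)$ with $[\sigma]=1$ and $\|\sigma\|$ arbitrarily small. Indeed, by Lemma 10, (ii) fails for the pair obtained by removing any open ball from $F^\pm$. By Section 4, (i) fails for that pair too. Now truncate using (P2), and normalize.

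*The blocks.* Put $\delta_k=16^{-k}$. At stage $k=1,2,\dots$ we choose three disjoint compact sets, called blocks:
$$G_k^+\subset F^+,\qquad G_k^-\subset F^-,\qquad D_k=\operatorname{supp}\sigma_k.$$
Here $\sigma_k$ comes from (O3), and we require
$$[\sigma_k]=1,\qquad\|\sigma_k\|\le\delta_k,\qquad C(G_k^\pm)\ge4^k\sigma_k^\pm(X)^2.\tag{5}$$
The following order of choice achieves (5) and lets each block be placed arbitrarily far out.

1. For each sign with $C(F^\pm)<\infty$, choose $G_k^\pm$ of positive capacity. This is possible by Lemma 10.
2. Choose $\sigma_k$. For those same signs, $\sigma_k^\pm(X)^2\le C(D_k\cap F^\pm)$. By Lemma 5, this is at most $4^{-k}C(G_k^\pm)$ if $D_k$ is far enough out.
3. For each sign with $C(F^\pm)=\infty$, choose $G_k^\pm$ of sufficiently large capacity.

Before and after choosing each block of stage $k$, apply (O1) with $\delta=\delta_k$ to the union of all blocks chosen so far. Take the ball to contain that union and to have radius at least $k$, and place all later blocks outside it. The blocks are then disjoint and locally finite. Moreover,
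$$|\kappa(\xi,\zeta)|\le2\delta_kN(\xi)N(\zeta)\tag{6}$$
whenever $\xi\in\mathcal E$ is carried by one block of stage $k$ and $\zeta\in\mathcal E$ by the union of all the other blocks.

*The condenser.* Since $[\sigma_k]=1$, there are a sign $s_k$ and a compact $K_k\subset D_k\cap F^{s_k}$ with
$$b_k:=|\sigma_k|(K_k)\ge\tfrac12C(K_k)^{1/2}>0.$$
By (5) and (O2), choose a compact $Q_k\subset G_k^{s_k}$ with
$$4^kb_k^2\le C(Q_k)\le4^{k+1}b_k^2.$$
Stage $k$ contributes the following plates, all with weight $1$:

- $K_k\cup Q_k$, with sign $s_k$ and charge $b_k$;
- $(D_k\cap F^\pm)\cup G_k^\pm$, with sign $\pm$ and charge $\sigma_k^\pm(X\setminus K_k)$, omitted if that charge is zero.

Place each charge on the corresponding set $Q_k$ or $G_k^\pm$ as a multiple of the equilibrium measure. Each component then has norm at most $2^{-k}$. Hence $\mathcal A\ne\varnothing$.

*There is no minimizer.* Suppose that $\mu$ is one, and put $\lambda=R\mu$, so that $N(\lambda)<\infty$. Let $\lambda_k$ be the restriction of $\lambda$ to the blocks of stage $k$, and put $\tau_k=\lambda-\lambda_k$. By the choice of charges, $\tau_k+\sigma_k\in R\mathcal A$. Minimality, (5) and (6) give
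$$\|\lambda_k\|^2\le\|\sigma_k\|^2+2\|\sigma_k\|\|\tau_k\|+2|\kappa(\lambda_k,\tau_k)|=O(\delta_k),$$
with constants depending only on $N(\lambda)$.

By (6) again, the restriction of $\lambda$ to each block of stage $k$ has energy $O(\delta_k)$. On $G_k^{s_k}$ the measure $\lambda$ has one sign, so
$$|\lambda|(Q_k)^2\le C(Q_k)\,O(\delta_k)=O(4^{-k})\,b_k^2.$$
For large $k$ it follows that $|\lambda|(K_k)\ge b_k/2\ge C(K_k)^{1/2}/4$. Thus the restriction of $|\lambda|$ to $K_k$ has norm at least $1/4$. The sets $K_k$ are disjoint, so (P2) gives $N(\lambda)=\infty$, a contradiction.

This completes the proof of Theorem 3. ∎

## 6. Proof of Corollary 4

By Theorem 3, it suffices to test (ii). The ratio $\|\sigma^+\|/\|\sigma\|$ is invariant under dilations. For compactly supported $\sigma\in\mathcal E$ we use the formula [11, Chapter VI]
$$\|\sigma\|^2=c_{n,\alpha}\int|\hat\sigma(\xi)|^2|\xi|^{-\alpha}\,d\xi.$$

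**Part 1.** Multiplication by $\mathbf 1_+=\mathbf 1_{\{x_n>0\}}$ is bounded on the Sobolev space $H^s(\mathbb R^n)$ for $0\le s<1/2$ [13]. By duality it is bounded for $-1/2<s<0$. Take $s=-\alpha/2$ and rescale. For $v\in C_c^\infty$ and every $\varepsilon>0$ we obtain
$$\int|\widehat{\mathbf 1_+v}|^2(\varepsilon^2+|\xi|^2)^{-\alpha/2}\,d\xi\le B^2\int|\hat v|^2(\varepsilon^2+|\xi|^2)^{-\alpha/2}\,d\xi,$$
with $B$ independent of $\varepsilon$. Letting $\varepsilon\to0$ gives $\|\mathbf 1_+v\|\le B\|v\|$.

Let $\sigma\in\mathcal E(F)$ have compact support, and let $\varphi_r$ be a standard mollifier. For small $r$ we have $\mathbf 1_+(\sigma*\varphi_r)=\sigma^+*\varphi_r$. Letting $r\to0$ gives $\|\sigma^+\|\le B\|\sigma\|$. By (P2), this extends to all of $\mathcal E(F)$.

**Part 2.** Write $x=(x',x_n)$, and fix $0\le\varphi\in C_c^\infty(\mathbb R^{n-1})$ with integral $1$. Put
$$d\sigma_\varepsilon=\varphi(x')\,x_n^{-1}\,\mathbf 1_{\{\varepsilon\le|x_n|\le1\}}\,dx.$$
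Then
$$|\hat\sigma_\varepsilon(\xi)|=2|\hat\varphi(\xi')|\,\Bigl|\int_\varepsilon^1\frac{\sin t\xi_n}{t}\,dt\Bigr|\le c\,|\hat\varphi(\xi')|\min\Bigl(|\xi_n|,\,1,\,\frac1{\varepsilon|\xi_n|}\Bigr).$$
The region $|\xi|\le1$ contributes $O(1)$ to the energy, since $\alpha<n$. On $|\xi|>1$ we have $|\xi|^{-\alpha}\le|\xi_n|^{-1}$, since $\alpha\ge1$. Hence $\|\sigma_\varepsilon\|^2=O(\log(1/\varepsilon))$ as $\varepsilon\to0$.

On the other hand, $\sigma_\varepsilon^+$ has mass $\log(1/\varepsilon)$ and is supported in a fixed compact set. So $\|\sigma_\varepsilon^+\|\ge c'\log(1/\varepsilon)$ with $c'>0$, and $\|\sigma_\varepsilon^+\|/\|\sigma_\varepsilon\|\to\infty$. Dilation by $1/\varepsilon$ moves $\sigma_\varepsilon$ into $\mathcal E(F)$. Thus (ii) fails.

**Part 3.** On the unit ball $U$ put $v_r^\pm(x)=\mathbf 1_{F^\pm}(rx)$. As $r\to\infty$, both functions converge weakly in $L^2(U)$ to the constant $1/3$. The Riesz kernel defines a compact operator on $L^2(U)$, so both converge to $\frac13\mathbf 1_U$ in the energy norm. Hence $\|v_r^+-v_r^-\|\to0$, while $\|v_r^+\|$ has a positive limit. Dilation by $r$ shows that (ii) fails. ∎
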